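# Global Smooth Solutions and Uniform Absence of Vacuum for the Two-Dimensional Compressible Navier–Stokes–Korteweg Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For multidimensional viscous compressible flow with constant coefficients, it is not known in general whether a positive density can reach zero. Li, Qin and Zhu recently constructed large radially symmetric weak solutions of the Navier–Stokes–Korteweg equations and showed that, in the plane, their density is positive away from the origin. Their bounds still allow vacuum or blow-up at the origin and depend on time. We prove that for all planar, rotationally symmetric data of finite energy with density bounded above and away from zero, there is a unique global symmetric solution that is smooth on the whole plane for positive times. No smallness is assumed and swirl is allowed. The density stays between two positive constants for all time, and the flow converges to the constant state.

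## 1. Introduction

The continuum description of a viscous compressible fluid presupposes a positive density. This raises a basic question:

> *If the density is initially bounded above and away from zero, does it remain so, and does the flow remain smooth?*

We answer it for symmetric planar flows with capillarity. These obey the compressible Navier–Stokes–Korteweg equations (**CNSK**) of Dunn–Serrin [6] in $\mathbb R^2$:

$$
\begin{cases}\rho_t+\operatorname{div}(\rho U)=0,\\ (\rho U)_t+\operatorname{div}(\rho U\otimes U)+\nabla P=\mu\Delta U+(\mu+\lambda)\nabla\operatorname{div}U+\kappa\rho\nabla\Delta\rho .\end{cases}\tag{1.1}
$$

Here $\rho$ is the density, $U$ is the velocity, $P=A\rho^\gamma$ is the pressure, and the constants satisfy

$$A>0,\qquad \gamma\ge1,\qquad \mu>0,\qquad \mu+\lambda\ge0,\qquad \kappa>0.\tag{1.2}$$

With $r=|x|$ and $x^\perp=(-x_2,x_1)$, we call $(\rho,U)$ *symmetric* if

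$$\rho=\rho(t,r),\qquad U=u(t,r)\frac xr+w(t,r)\frac{x^\perp}r .$$

Radial symmetry is the case $w=0$. The initial data $(\rho_0,U_0)$ are symmetric and satisfy, for some $\widetilde C>1$,

$$\widetilde C^{-1}\le\rho_0\le\widetilde C,\qquad \rho_0-1\in H^1(\mathbb R^2),\qquad U_0\in L^2(\mathbb R^2).\tag{1.3}$$

Without capillarity, Hoff–Smoller [11] excluded vacuum formation in one dimension. The radial weak solutions of Hoff [10] in higher dimensions may contain a vacuum ball.

For **CNSK** with density-dependent coefficients, weak solutions were obtained by Bresch–Desjardins–Lin [2] and Antonelli–Spirito [1]. Large strong solutions were obtained recently by Huang–Meng–Zhang [13], Huang–Gu–Lei [12] and Gu–Huang–Meng–Zhou [7], under algebraic relations between viscosity and capillarity that exclude constant coefficients. Chen–Jiang [4] treated radial flows outside a ball, with capillarity a negative power of $\rho$.

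For constant coefficients, Hattori–Li [8, 9] and Danchin–Desjardins [5] established local solutions and small global solutions. The closest result to ours is that of Li–Qin–Zhu [16]. For radial data as in (1.3) and $\gamma>1$, they constructed global weak solutions in two and three dimensions. In two dimensions they proved that, for $p\in(2/3,1)$, $t\le T$ and $r>0$,

$$C(p,T)^{-1}\min\{r^{2p/(1-p)},1\}\le\rho(t,r)\le C(T)\big(1+\log_+r^{-1}\big).\tag{1.4}$$

Both bounds degenerate at the origin. To go further one faces three obstacles:

- the energy is scale invariant and just fails to bound $\rho$;
- there is no Bresch–Desjardins entropy, and the capillary dissipation degenerates as $\rho\to0$;
- the principal part has complex eigenvalues at high density, where the maximum principle of [16] is unavailable.

Write $H^\infty=\bigcap_kH^k(\mathbb R^2)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^2)}$. Set $\Pi=P(\rho)-P(1)$ and

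$$G(\rho)=\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,\mathrm ds,\qquad e=\frac12\rho|U|^2+\frac\kappa2|\nabla\rho|^2,\qquad E(t)=\int_{\mathbb R^2}\big(e+G(\rho)\big)\,\mathrm dx .$$

**Definition 1.1.** A symmetric pair $(\rho,U)$ is a *regular solution* if:

1. $(\rho-1,U)\in C([0,\infty);H^1\times L^2)\cap C^\infty((0,\infty);H^\infty)$;
2. $\rho>0$, and $\rho$ and $1/\rho$ are bounded on $[0,T]\times\mathbb R^2$ for every $T$;
3. (1.1) holds pointwise for $t>0$, and $(\rho,U)(0)=(\rho_0,U_0)$.

**Theorem 1.1.** *Assume (1.2). For all symmetric data satisfying (1.3) there is exactly one regular solution. It has the following properties.*

- *For all $t\ge0$,*
$$E(t)+\int_0^t\!\!\int_{\mathbb R^2}\big(\mu|\nabla U|^2+(\mu+\lambda)(\operatorname{div}U)^2\big)\,\mathrm dx\,\mathrm ds=E(0).\tag{1.5}$$
- *$\nabla U,\nabla\rho,\nabla^2\rho\in L^2((0,\infty)\times\mathbb R^2)$, and for each $k\ge1$,*
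$$\sup_{t>0}\ \min\{1,t\}^k\,\|\nabla^k(U,\nabla\rho)(t)\|_2^2<\infty .$$
*The time weight can be dropped if $(\rho_0-1,U_0)\in H^{k+1}\times H^k$.*
- *For each $k\ge1$, $\ \|(\rho-1,U)(t)\|_\infty+\|\nabla^k(U,\nabla\rho)(t)\|_2\to0$ as $t\to\infty$.*

**Theorem 1.2.** *For the solution of Theorem 1.1 there is a constant $K$ such that*

$$K^{-1}\le\rho(t,x)\le K\qquad\text{for all }t>0,\ x\in\mathbb R^2 .$$

*If $(\rho_0-1,U_0)\in H^2\times H^1$, then $K$ depends only on this norm, on $\widetilde C$, and on the constants in (1.2).*

**Remark 1.1.** The class (1.3) contains all two-dimensional data of [16]. Theorem 1.1 replaces their weak solutions by smooth ones, and Theorem 1.2 replaces (1.4) by constant bounds. We also cover swirl and the isothermal law, for which a weak theory is announced in [16].

**Remark 1.2.** Uniqueness is proved among regular solutions. We do not show that every weak solution in the sense of [16] is regular. We make no claim in three dimensions, where the energy is supercritical.

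Section 2 reformulates the system and explains the method. Section 3 proves a weighted energy bound, from which §4 derives the density bounds. The theorems are proved in §5. Appendix A contains the standard tools.

## 2. Reformulation and Main Strategy

A *smooth solution* on $[0,T]$ means a symmetric solution with $(\rho-1,U)\in C^\infty([0,T];H^\infty)$ and $\inf\rho>0$. In §§2–4 we consider such a solution with $E(0)\le E_0$. There, $C$ and $c_0$ denote positive constants depending only on $E_0$ and (1.2).

For $\alpha\in[0,1]$ put

$$\langle f,g\rangle=\int_0^\infty fg\,r^{1-\alpha}\,\mathrm dr,\qquad \|f\|^2=\langle f,f\rangle,\qquad \mathcal Hg(r)=\int_r^\infty\frac{g(s)}s\,\mathrm ds .$$

### 2.1. Reformulation

Let $\beta=2\mu+\lambda\ge\mu$, $\dot f=f_t+uf_r$, $d=u_r+u/r$ and $\zeta=w_r+w/r$. Define

$$b=\rho_r^2,\qquad q=\frac{\rho\rho_r}r,\qquad a=\Delta\frac{\rho^2}2=\frac{(r^2q)_r}r,\qquad h=\mathcal Hb,\qquad Y=|a|+|q|+b .$$

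The *capillary potential*

$$N=\rho\Delta\rho-\tfrac12b+h=a-\tfrac32b+h=2\rho^{3/2}\Delta\sqrt\rho+h\tag{2.1}$$

satisfies $N_r=\rho(\Delta\rho)_r$. With $F=\beta d+\kappa N-\Pi$, system (1.1) becomes

$$\dot\rho=-\rho d,\qquad \rho\dot u=F_r+\frac{\rho w^2}r,\qquad \rho\dot w=\mu\zeta_r-\frac{\rho uw}r .\tag{2.2}$$

Differentiating the first equation gives

$$b_t+\frac{(r\mathcal J)_r}r=\mathcal R,\qquad \mathcal J=ub+2\rho\rho_rd,\qquad \mathcal R=(d-2u_r)b+2d\,\rho\Delta\rho .\tag{2.3}$$

Consequently, with $Q=|\nabla U|\,Y$,

$$h_t=\frac{\mathcal J}r+\mathcal H\Big(\mathcal R-\frac{2\mathcal J}r\Big),\qquad \frac{|\mathcal J|}r+|\mathcal R|\le CQ .\tag{2.4}$$

Next let $\phi_r=\rho u$ and $I=\mathcal H\big(\rho(u^2-w^2)\big)$. Integrating the second equation of (2.2) in $r$ gives

$$\dot\phi=F+I+c(t),\tag{2.5}$$

where $c(t)$ depends on the normalization of $\phi$.

Set $\rho_*=\min\{1/2,(\beta^2/8\kappa)^{1/3}\}$. Where $\rho\le\rho_*$, define

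$$\sigma(\rho)=\frac{\beta+\sqrt{\beta^2-4\kappa\rho^3}}{2\rho},\qquad z=\phi+\beta\log\rho+\int_0^\rho\Big(\sigma(s)-\frac\beta s\Big)\mathrm ds .$$

The last integral is bounded by $C$. We have $\beta/2\le\rho\sigma\le\beta$, $\ \beta-\rho\sigma=\kappa\rho^2/\sigma$, and

$$z_r=\rho u+\sigma\rho_r,\qquad \rho\Delta z-\rho_rz_r=\rho^2d+\rho\sigma\Delta\rho+(\rho\sigma'-\sigma)b .$$

Inserting these identities in $\dot z=\dot\phi-\rho\sigma d$ gives

$$\dot z=\frac\kappa\sigma(\rho\Delta z-\rho_rz_r)+\kappa\Big(\frac12-\frac{\rho\sigma'}\sigma\Big)b+\kappa h+I-\Pi+c(t).$$

Since $\rho\sigma$ is decreasing, $\rho\sigma'/\sigma\le-1$. Hence

$$\dot z\ge\frac\kappa\sigma(\rho\Delta z-\rho_rz_r)+\frac32\kappa b+\kappa h+I-\Pi+c(t)\qquad\text{where }\rho\le\rho_* .\tag{2.6}$$

Up to sign, a cutoff and the swirl term, $z$ and its equation are due to Li–Qin–Zhu [16, §6]. The construction is related to the formula of Kazhikhov–Shelukhin [14] and to the effective velocities of Burtea–Haspot [3].

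### 2.2. Main strategies

**2.2.1. A weight tied to the density bounds.** We assume $e^{-M^{3/2}}\le\rho\le M$ and estimate the energy with the weight $r^{-\alpha}$, where $\alpha=M^{-7/4}$. A bound independent of $M$ yields $\rho\lesssim M^{7/8}$ and $\log(1/\rho)\lesssim M^{11/8}$, which improves the assumption. K. Li [15] also uses a weighted energy to control the density near the centre, for non-capillary flow with density-dependent viscosity.

**2.2.2. The capillary potential.** The weight creates an error $\alpha^2\|Y\|^2$, so $Y$ must be estimated with only logarithmic dependence on $\inf\rho$. We first estimate $N$ by testing the momentum equation with its inverse divergence, in the spirit of the pressure estimates of Lions [17].

**2.2.3. Wells of the density.** The potential $N$ alone does not control $Y$. For example, the profile equal to $1-r^2$ for $r<1$ and to $2\log r$ for $r>1$ has $N=0$ off the circle $r=1$. We show that deep wells of $\rho$ are the only obstruction. By (2.6), a well fills at a rate of at least $\kappa h$, and its logarithmic depth is $O(M^{3/2})$. This gives the missing estimate.

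## 3. Uniform A Priori Estimates

In this section we assume

$$e^{-M^{3/2}}\le\rho\le M\quad\text{on }[0,T]\times\mathbb R^2,\qquad \alpha=M^{-7/4},\tag{3.1}$$

with $M$ large, and we put $\mathcal E(t)=\langle1,e\rangle$. Constants do not depend on $M$ or $T$. The integrations by parts below have no boundary terms, because $u,w,\rho_r=O(r)$ at the origin, $(\rho-1,U)\in H^\infty$, and $h=O(r^{-2})$ at infinity.

**Proposition 3.1.** *There is $M_0$, depending only on $E_0$ and (1.2), such that (3.1) with $M\ge M_0$ implies $\sup_{[0,T]}\mathcal E\le C(1+\mathcal E(0))$.*

### 3.1. Basic energy estimate

**Lemma 3.1.** *Every smooth solution satisfies (1.5). Moreover, for any $\alpha\in[0,1]$,*

$$|\rho(r)-\rho(s)|\le C\Big|\log\frac rs\Big|^{1/2},\qquad |\rho(r)-1|\le Cr^{-1/2}\ \ (r\ge1),\qquad \|\rho-1\|_2+\|\Pi\|\le C.\tag{3.2}$$

*Proof.* Multiplying the momentum equation by $U$ gives

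$$e_t+\mu|\nabla U|^2+(\mu+\lambda)d^2=\Pi d+\operatorname{div}\mathcal F,\tag{3.3}$$

$$\mathcal F=\tfrac\mu2\nabla|U|^2+\big((\mu+\lambda)d-\Pi-\tfrac12\rho|U|^2+\kappa\rho\Delta\rho\big)U+\kappa\rho_t\nabla\rho .$$

Adding $G_t+\operatorname{div}(GU)=-\Pi d$ and integrating yields (1.5). The first bound in (3.2) follows from the Cauchy–Schwarz inequality.

For $r\ge1$, the interval $[r,2r]$ contains a point where $G(\rho)\le C$. Hence $\rho\le C(1+\log_+r^{-1})^{1/2}$ for all $r>0$. On $r\ge1$ we therefore have $G(\rho)\ge c_0(\rho-1)^2$ and $|\Pi|\le C|\rho-1|$. This proves the third bound. The second follows from $r(\rho-1)^2\le2\int_r^\infty|\rho-1||\rho_r|\,s\,\mathrm ds$. ∎

By (1.5), (3.1) and (A.1),

$$\big\|\rho|U|^2\big\|\le CM^{1/2}\|\nabla U\|,\qquad \|u\rho_r\|\le C\|\nabla U\|,\qquad \|\rho_t\|\le CM\|\nabla U\|.\tag{3.4}$$

By (A.2), we also have $\|h\|+\|N\|\le C\|Y\|$.

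### 3.2. Weighted energy estimate

**Lemma 3.2.** $\ \mathcal E'+\frac\mu2\|\nabla U\|^2\le C\alpha^2\|Y\|^2+C$.

*Proof.* By (2.2) and (2.3),

$$\frac{\mathrm d}{\mathrm dt}\Big\langle1,\frac{\rho|U|^2}2\Big\rangle=-\Big\langle F,d-\alpha\frac ur\Big\rangle-\mu\Big\langle\zeta,\zeta-\alpha\frac wr\Big\rangle-\frac\alpha2\Big\langle\rho|U|^2,\frac ur\Big\rangle,$$

$$\frac{\mathrm d}{\mathrm dt}\Big\langle1,\frac{\kappa b}2\Big\rangle=\frac\kappa2\Big\langle1,\mathcal R-\alpha\frac{\mathcal J}r\Big\rangle .$$

We have $\frac12\mathcal R-Nd=bu/r-hd$ and $\langle h,d\rangle=\langle b,u/r\rangle+\alpha\langle h,u/r\rangle$. Therefore

$$\mathcal E'+\beta\|d\|^2+\mu\|\zeta\|^2=\langle\Pi,d\rangle+\alpha\Big\langle F-\kappa h-\frac{\rho|U|^2}2,\frac ur\Big\rangle+\alpha\mu\Big\langle\zeta,\frac wr\Big\rangle-\frac{\alpha\kappa}2\Big\langle1,\frac{\mathcal J}r\Big\rangle .$$

By (2.4), (3.2) and (3.4), the right side is at most

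$$C\alpha M^{1/2}\|\nabla U\|^2+C(1+\alpha\|Y\|)\|\nabla U\| .$$

Since $\alpha M^{1/2}=M^{-5/4}$ is small, (A.1) and Young's inequality give the result. ∎

### 3.3. Estimate of the capillary potential

**Lemma 3.3.** *There is a function $\mathcal M_1(t)$ with $|\mathcal M_1|\le CM^{3/2}\mathcal E$ and*

$$\mathcal M_1'+\frac\kappa4\|N\|^2\le CM^3\|\nabla U\|^2+CM^{3/2}\|\nabla U\|\,\|Y\|+C .$$

*Proof.* **1. The multiplier.** Let

$$X=\frac1r\int_0^rN\,s\,\mathrm ds=\rho\rho_r+\frac r2h-\frac1r\int_0^rb\,s\,\mathrm ds,\qquad \mathcal M_1=\langle\rho u,X\rangle .$$

Then $X_r+X/r=N$, and $\|X/r\|\le\|N\|$ by (A.2).

For $g\ge0$ put $\mathcal Kg=r\mathcal Hg+r^{-1}\int_0^rg\,s\,\mathrm ds$. By Fubini's theorem,

$$\langle\rho|u|,\mathcal Kg\rangle=\int_0^\infty g(s)s^{1-\alpha}\Big[\int_0^s\rho|u|\Big(\frac rs\Big)^{2-\alpha}\mathrm dr+\int_s^\infty\rho|u|\Big(\frac sr\Big)^\alpha\mathrm dr\Big]\mathrm ds .$$

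By the Cauchy–Schwarz inequality and (1.5), the bracket is at most $C(M/\alpha)^{1/2}=CM^{11/8}$. Thus

$$\langle\rho|u|,\mathcal Kg\rangle\le CM^{3/2}\langle1,g\rangle .\tag{3.5}$$

Since $|X|\le\rho|\rho_r|+\mathcal Kb$, we obtain $|\mathcal M_1|\le CM^{3/2}\mathcal E$.

**2. The time derivative.** By (2.2),

$$\mathcal M_1'=-\Big\langle F,N-\alpha\frac Xr\Big\rangle+\Big\langle\rho w^2,\frac Xr\Big\rangle+\Big\langle\rho u^2,N-(1+\alpha)\frac Xr\Big\rangle+\langle\rho u,X_t\rangle .$$

For $\alpha\le1/2$, the first three terms are together at most

$$-\tfrac\kappa2\|N\|^2+C\big(1+M^{1/2}\|\nabla U\|\big)\|N\| .$$

By (2.3) and (2.4),

$$X_t=(\rho\rho_t)_r+\frac32\mathcal J+\frac r2\mathcal H\Big(\mathcal R-\frac{2\mathcal J}r\Big)-\frac1r\int_0^r\mathcal R\,s\,\mathrm ds .$$

Using (3.4),

$$\langle\rho u,(\rho\rho_t)_r\rangle=\Big\langle\rho\rho_t,\rho_t+\alpha\frac{\rho u}r\Big\rangle\le CM^3\|\nabla U\|^2,$$

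$$|\langle\rho u,\mathcal J\rangle|\le M\|u\rho_r\|^2+2M^2\|u\rho_r\|\,\|d\|\le CM^2\|\nabla U\|^2 .$$

The last two terms of $X_t$ are bounded by $C\mathcal KQ$. By (3.5) they contribute at most $CM^{3/2}\|\nabla U\|\,\|Y\|$. Young's inequality completes the proof. ∎

### 3.4. Coercivity away from wells

Fix $\theta=\frac13e^{-64}$. For $\epsilon\in(0,1/2]$, define the set of radii lying just outside a well:

$$\mathcal B(t)=\Big\{R>0:\ \min_{3\theta R\le r\le R}\rho(t,r)<\epsilon\rho(t,R)\Big\}.$$

**Lemma 3.4.** *If $\alpha$ is below an absolute constant, then $\|Y\|^2\le C(\epsilon)\big(\|N\|^2+\|h\mathbf 1_{\mathcal B}\|^2\big)$.*

*Proof.* **1. Identities.** Integration by parts gives, for $0\le g\le b$,

$$\langle a,q\rangle=\Big(1+\frac\alpha2\Big)\|q\|^2,\qquad \langle a,b\rangle=\frac23\|b\|^2+\frac{2+\alpha}3\langle q,b\rangle,\qquad \langle q,g\rangle=\langle a-\alpha q,\mathcal Hg\rangle .\tag{3.6}$$

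For the middle identity, use $a=\rho\rho_{rr}+b+q$ and $\rho_{rr}b=(\rho_r^3)_r/3$. The first identity gives $\|q\|\le\|a\|$.

Expand $N=a-\frac32b+h$ using (3.6) and (A.3). Up to errors bounded by an absolute multiple of $\alpha\|Y\|^2$, we obtain

$$\|N\|^2=\|a\|^2+\tfrac14\|b\|^2-2\|h\|^2,\qquad \langle N,h\rangle=\langle q,b\rangle-\tfrac12\|h\|^2 .$$

Eliminating $\|h\|^2$ gives, with an absolute constant $C$,

$$\|a\|^2+\tfrac14\|b\|^2\le4\langle q,b\rangle+C\|N\|\,\|Y\|+C\alpha\|Y\|^2 .\tag{3.7}$$

**2. The set $\mathcal B$.** Take $g=b\mathbf 1_{\mathcal B}$. Since $\mathcal Hg\le h$, (A.3) gives

$$\|\mathcal Hg\|^2\le2\langle g,\mathcal Hg\rangle\le2\|b\|\,\|h\mathbf 1_{\mathcal B}\| .$$

By (3.6),

$$\langle q,b\mathbf 1_{\mathcal B}\rangle\le C\|Y\|^{3/2}\|h\mathbf 1_{\mathcal B}\|^{1/2}.\tag{3.8}$$

**3. The complement.** Let $R\notin\mathcal B$, and put $f=\sqrt\rho$ and $y=rf_r$. Then $q=2f^3y/r^2$ and $b=2qy/f$. If $y(R)\le f(R)/32$, then $qb\le q^2/16$ at $R$.

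Suppose instead that $y(R)>f(R)/32$. The interval $[3\theta R,R]$ has length $64$ in the variable $\log r$. By the mean value theorem it contains a point $r'$ with

$$y(r')\le f(R)/64<y(R)/2 .$$

By (2.1) and $h\ge0$, we have $y_r=r\Delta f\le r|N|/(2f^3)$. Also $f\ge\epsilon^{1/2}f(R)$ on $[r',R]$. Integrating over this interval gives

$$q(R)\le2\epsilon^{-3/2}R^{-2}\int_0^R|N|\,s\,\mathrm ds .$$

Combining the two cases and using (A.2),

$$\langle q,b\mathbf 1_{\mathcal B^c}\rangle\le\tfrac1{16}\|a\|^2+2\epsilon^{-3/2}\|N\|\,\|Y\|.\tag{3.9}$$

Insert (3.8) and (3.9) in (3.7). Since $\|Y\|\le2\|a\|+\|b\|$, Young's inequality gives the claim. ∎

### 3.5. Filling of the wells

**Lemma 3.5.** *There is $\epsilon$, depending only on $E_0$ and (1.2), and a Lipschitz function $\mathcal M_2(t)$ with $0\le\mathcal M_2\le CM^{3/2}\mathcal E$, such that for a.e. $t$,*

$$\mathcal M_2'+\frac\kappa2\|h\mathbf 1_{\mathcal B}\|^2\le\frac\kappa2\|N\|^2+C\|\nabla U\|^2+C\big(1+M^{3/2}\|\nabla U\|\big)\|Y\| .$$

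*Proof.* **1. The depth of a well.** Let $\Omega=\{(s,R):\theta R<s<2\theta R\}$. For $(s,R)\in\Omega$, call $r\in(s,R]$ *admissible* if $\rho(t,r)\le\rho_*$.

If an admissible $r$ exists, then $\rho\le C$ on $[s,R]$ by (3.2). The Cauchy–Schwarz inequality and (1.5) then give $|\phi(R)-\phi(r)|\le C$. So there is $C_1$, depending only on $E_0$ and (1.2), with

$$|\phi(R)-z(r)+\beta\log\rho(r)|\le C_1 .$$

For admissible $r$ define

$$\Xi=\phi(R)-z(r)+\beta\log\frac{\rho_*\,\rho(R)}{2(1+\rho(R))}+4\beta\log\frac{r-s}{R-s}-C_1 .$$

Let $\Gamma(t,s,R)=\sup_r\Xi_+$, with $\Gamma=0$ if no $r$ is admissible. By the choice of $C_1$,

$$\Lambda-2C_1\le\Xi\le\Lambda,\qquad \Lambda=\beta\log\Big[\frac{\rho_*\,\rho(R)}{2(1+\rho(R))\,\rho(r)}\Big(\frac{r-s}{R-s}\Big)^4\Big].$$

Hence $0\le\Gamma\le\beta M^{3/2}$. Moreover, $\Xi>0$ forces

$$\rho(r)<\tfrac12\min\{\rho_*,\rho(R)\},\qquad \Big(\frac{r-s}{R-s}\Big)^4>e^{-M^{3/2}} .$$

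Thus, when $\Gamma>0$, the supremum is attained at some $r\in(s,R)$ with $\rho(r)<\rho_*$. Writing $r=s+\tau(R-s)$ exhibits $\Gamma$ as a supremum, over $\tau$, of locally uniformly Lipschitz functions. So $\Gamma$ is locally Lipschitz. It vanishes for $R$ near $0$ and for large $R$, uniformly on $[0,T]$, since there $\rho$ is almost constant on $[s,R]$.

Now let $R\in\mathcal B$, and pick $r\in[3\theta R,R]$ with $\rho(r)<\epsilon\rho(R)$. By (3.2),

$$\rho(R)\le2\big(\rho(R)-\rho(r)\big)\le C .$$

For small $\epsilon$ the point $r$ is therefore admissible, and $\Lambda\ge\beta\log\big(\rho_*\theta^4/(C\epsilon)\big)>2C_1$. We fix such an $\epsilon$. Then

$$\Gamma(t,s,R)>0\qquad\text{for }(s,R)\in\Omega,\ R\in\mathcal B(t).\tag{3.10}$$

**2. The equation at the bottom of a well.** Suppose $\Gamma>0$ and let $r$ be a maximizer. The function $z-4\beta\log(\cdot-s)$ has a local minimum at $r$. Hence, at $r$,

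$$z_r=\frac{4\beta}{r-s}>0,\qquad \Delta z\ge z_{rr}\ge-\frac{z_r^2}{4\beta} .$$

Put $\nu=\rho u/\sigma$, so that $z_r/\sigma=\rho_r+\nu$ and $|\nu|\le C|u|$. Since $\rho\sigma\le\beta$,

$$\frac{\rho\Delta z-\rho_rz_r}\sigma+\frac32b\ \ge\ -\frac14(\rho_r+\nu)^2-\rho_r(\rho_r+\nu)+\frac32\rho_r^2=\frac14(\rho_r-3\nu)^2-\frac52\nu^2 .$$

We also have

$$\Pi(r)\le0,\qquad h(r)\ge h(R),\qquad I(r)\ge I(R)-C\sup_{[s,R]}w^2 .$$

By (A.1), $\sup_{[s,R]}|U|^2\le R^\alpha\|\nabla U\|^2$. Thus (2.6) yields

$$\dot z(r)\ge\kappa h(R)+I(R)+c(t)-CR^\alpha\|\nabla U\|^2 .\tag{3.11}$$

**3. A differential inequality for $\Gamma$.** Let $D=\partial_t+u(s)\partial_s+u(R)\partial_R$. Consider a point where $\Gamma$ is positive and differentiable, with maximizer $r$. Keeping $r$ fixed, $\Gamma-\Xi$ has a local minimum at this point, so $D\Gamma=D\Xi$. As $\partial_r\Xi=0$, we may add $u(r)\partial_r\Xi$ to get

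$$D\Gamma=\dot\phi(R)-\dot z(r)-\frac{\beta d(R)}{1+\rho(R)}+4\beta\,\frac{u(r)-u(s)}{r-s}-4\beta\,\frac{u(R)-u(s)}{R-s}.$$

Each difference quotient is bounded by

$$\mathfrak m(s)=\sup_{s<r'\le s/\theta}\ \frac1{r'-s}\int_s^{r'}|u_r|\,\mathrm dr ,$$

and $\|\mathfrak m\|\le C\|\nabla U\|$ by (A.4). On $\{\Gamma=0\}$ we have $D\Gamma=0$ almost everywhere. Hence (2.5) and (3.11) give, almost everywhere,

$$D\Gamma+\kappa\,(h-|N|)(R)\,\mathbf 1_{\{\Gamma>0\}}\le(\beta|d|+|\Pi|)(R)+8\beta\,\mathfrak m(s)+CR^\alpha\|\nabla U\|^2 .\tag{3.12}$$

**4. Integration.** Fix $0\le\psi\in C_c^\infty(\theta,2\theta)$ with $\int\psi=1$, so that $\int\psi(s/R)\,\mathrm ds=R$. Put

$$\Theta=h(t,R)\,R^{-\alpha}\psi(s/R),\qquad \mathcal M_2=\iint_\Omega\Gamma\,\Theta\,\mathrm ds\,\mathrm dR .$$

By (A.3), $\mathcal M_2\le\beta M^{3/2}\langle1,h\rangle\le CM^{3/2}\mathcal E$. The Cauchy–Schwarz inequality gives

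$$\iint_\Omega|g_1(R)|\big(|g_2(s)|+|g_2(R)|\big)R^{-\alpha}\,\mathrm ds\,\mathrm dR\le C\|g_1\|\,\|g_2\| .\tag{3.13}$$

Multiply (3.12) by $\Theta$ and integrate over $\Omega$. Since $h(h-|N|)\ge\frac12(h^2-N^2)$, (3.10) shows that the second term on the left contributes at least

$$\tfrac\kappa2\big(\|h\mathbf 1_{\mathcal B}\|^2-\|N\|^2\big).$$

By (3.13) and $\int_0^\infty hR\,\mathrm dR=\frac12\int_0^\infty b\,r\,\mathrm dr\le C$, the right side contributes at most

$$C(1+\|\nabla U\|)\|Y\|+C\|\nabla U\|^2 .$$

Finally,

$$\iint_\Omega D\Gamma\,\Theta=\mathcal M_2'-\iint_\Omega\Gamma\,\big[\Theta_t+\partial_s(u(s)\Theta)+\partial_R(u(R)\Theta)\big].$$

By (2.4) and $h_R=-b/R$, the bracket is bounded in absolute value by

$$CR^{-\alpha}\Big[(Q+\mathcal HQ)(R)+(h+b)(R)\big(|\nabla U|(s)+|\nabla U|(R)\big)\Big].$$

By (A.3), (3.13) and $\Gamma\le\beta M^{3/2}$, the last integral is at most $CM^{3/2}\|\nabla U\|\,\|Y\|$ in absolute value. This proves the lemma. ∎

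### 3.6. Proof of Proposition 3.1

Let $\mathcal M=4\mathcal M_1+\mathcal M_2$. Lemmas 3.3–3.5 and Young's inequality give

$$\mathcal M'+c_0\|Y\|^2\le CM^3\|\nabla U\|^2+C,\qquad |\mathcal M|\le CM^{3/2}\mathcal E .$$

Put $\mathcal L=\mathcal E+M^{-13/4}\mathcal M$. For large $M$ we have $\frac12\mathcal E\le\mathcal L\le2\mathcal E$. Since $\alpha^2=M^{-7/2}$, Lemma 3.2 gives, for large $M$,

$$\mathcal L'+\frac\mu4\|\nabla U\|^2+\frac{c_0}2M^{-13/4}\|Y\|^2\le C .$$

Split the integral defining $\mathcal E$ at $\delta=M^{-4}$. As $\delta^{-\alpha}\le C$ and $|U|/r\le|\nabla U|$,

$$\mathcal E\le C\delta^{-\alpha}+CM\delta^2\|\nabla U\|^2+C\delta^{1/2}\|b\|\le C+CM^{-7}\|\nabla U\|^2+CM^{-4}\|Y\|^2 .$$

Hence $\mathcal L'+\mathcal L\le C$ for large $M$, and the proposition follows. ∎

## 4. Upper and Lower Bounds of the Density

**Proposition 4.1.** *Suppose a smooth solution on $[0,T]$ satisfies*

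$$\widetilde C^{-1}\le\rho(0)\le\widetilde C,\qquad E(0)\le E_0,\qquad \int_{\mathbb R^2}e(0)\big(1+|x|^{-1}\big)\,\mathrm dx\le E_1 .$$

*Then $K^{-1}\le\rho\le K$ on $[0,T]\times\mathbb R^2$, where $K$ depends only on $\widetilde C$, $E_0$, $E_1$ and (1.2).*

*Proof.* Let $K_1$ denote constants with the same dependence as $K$. Assume first that (3.1) holds with $M\ge M_0$. Since $\mathcal E(0)\le E_1$, Proposition 3.1 gives $\mathcal E\le K_1$.

**1. Normalization of $\phi$.** Fix $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. For $R_0\ge1$, normalize $\phi$ by $\int\chi(r/R_0)\phi\,\mathrm dr=0$. By (2.5),

$$c(t)=-\frac1{R_0}\int\chi(r/R_0)\big(\beta d+\kappa N-\Pi+I-\rho u^2\big)\,\mathrm dr .$$

By Lemma 3.1, the contributions of $b$, $h$, $I$ and $\rho u^2$ are $O(R_0^{-2})$. So is that of $a$, after one integration by parts. The terms $\Pi$ and $d$ contribute $O(R_0^{-1/2})$ and $O(R_0^{-1}\|\nabla U\|_2)$ respectively. We can thus fix $R_0\le C$ such that

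$$|c(t)|\le\tfrac12\big(P(1)-P(\rho_*)\big)+\|\nabla U\|_2^2,\qquad |\rho-1|<\tfrac12\ \text{ for }r\ge R_0 .\tag{4.1}$$

**2. The upper bound.** We have $\int_0^{2R_0}r^{\alpha-1}\,\mathrm dr\le C/\alpha$. The Cauchy–Schwarz inequality therefore gives

$$\rho\le2+\int_0^{R_0}|\rho_r|\,\mathrm dr\le K_1\alpha^{-1/2}=K_1M^{7/8},\tag{4.2}$$

$$\sup_{r\le R_0}|\phi|\le\int_0^{2R_0}\rho|u|\,\mathrm dr\le K_1(M/\alpha)^{1/2}=K_1M^{11/8}.\tag{4.3}$$

**3. The lower bound.** Put $B(t)=(M+1)\int_0^t\|\nabla U\|_2^2\,\mathrm ds$, so that $B\le CM$. The set $\{\rho\le\rho_*\}$ is a compact subset of $[0,T]\times\{|x|\le R_0\}$. If it is empty there is nothing to prove. Otherwise, consider a point where $z+B$ attains its minimum over this set.

Suppose $t>0$ and $\rho<\rho_*$ at this point. Then $\nabla z=0$, $\Delta z\ge0$ and $z_t+B'\le0$. On the other hand $I\ge-M\|\nabla U\|_2^2$. So (2.6), which holds at the origin by continuity, and (4.1) give

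$$z_t+B'\ge\tfrac12\big(P(1)-P(\rho_*)\big)>0 ,$$

a contradiction. The minimum is therefore attained where $t=0$ or $\rho=\rho_*$. By (4.3) it is at least $-K_1M^{11/8}$. Using (4.3) once more and $B\le CM$, we obtain

$$\log\rho\ge-K_1M^{11/8}.\tag{4.4}$$

**4. Continuity argument.** Choose $M\ge M_0$ so large that (3.1) holds strictly at $t=0$, $K_1M^{7/8}<M$, and $K_1M^{11/8}<M^{3/2}$. On any interval $[0,T']$ where (3.1) holds, (4.2) and (4.4) improve it strictly. Hence (3.1) holds on all of $[0,T]$. ∎

## 5. Global Regular Solutions

In §§5.1–5.3, constants may also depend on the upper and lower density bounds assumed in each statement.

### 5.1. Higher-order estimates

Let $U^\parallel=ux/r$, $U^\perp=wx^\perp/r$, $V=\nabla\rho$ and $W=(U^\parallel,V,U^\perp)$. The splitting $U=U^\parallel+U^\perp$ is the Helmholtz decomposition, so it is orthogonal in every $H^k$. With $g'=P'/\rho$, system (1.1) gives

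$$W_t-\mathbb A(\rho)\Delta W=\mathcal Q(W,\nabla W)-(\nabla g(\rho),0,0),\qquad \mathbb A=\begin{pmatrix}\beta/\rho&\kappa&0\\-\rho&0&0\\0&0&\mu/\rho\end{pmatrix}.\tag{5.1}$$

Here $\mathcal Q$ is bilinear with constant coefficients:

$$\mathcal Q=-\big(U^\parallel\!\cdot\!\nabla U^\parallel+U^\perp\!\cdot\!\nabla U^\perp,\ \ V\operatorname{div}U^\parallel+\nabla(U^\parallel\!\cdot V),\ \ U^\parallel\!\cdot\!\nabla U^\perp+U^\perp\!\cdot\!\nabla U^\parallel\big).$$

The eigenvalues of $\mathbb A$ have positive real parts. Hence

$$\mathbb B(\rho)=\int_0^\infty e^{-\tau\mathbb A^\top}e^{-\tau\mathbb A}\,\mathrm d\tau$$

is smooth, symmetric and positive definite, and $\mathbb{BA}+\mathbb A^\top\mathbb B=\mathbb I$.

By (A.1) with $\alpha=0$ and the energy bound, $\|W\|_\infty+\|\rho_t\|_2\le C\|\nabla W\|_2$. Suppose that $Z_t-\mathbb A\Delta Z=f$. Integrating by parts and using $\|Z\|_4^2\le C\|Z\|_2\|\nabla Z\|_2$, we obtain

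$$\frac{\mathrm d}{\mathrm dt}\int Z\cdot\mathbb BZ+\|\nabla Z\|_2^2\le C\|\nabla W\|_2\|Z\|_2\|\nabla Z\|_2+2\int Z\cdot\mathbb Bf .\tag{5.2}$$

**Lemma 5.1.** *If a smooth solution satisfies $E(0)\le E_0$ and $K^{-1}\le\rho\le K$ on $[0,T]$, then, independently of $T$,*

$$\int_0^T\big(\|\nabla W\|_2^2+\|V\|_2^2\big)\,\mathrm dt\le C,$$

$$\sup_{[0,T]}\hat t^{\,k}\|\nabla^kW\|_2^2+\int_0^T\hat t^{\,k}\|\nabla^{k+1}W\|_2^2\,\mathrm dt\le C_k\qquad(k\ge1),$$

*where $\hat t=\min\{1,t\}$. The weights can be dropped if $C_k$ may also depend on $\|W(0)\|_{H^k}$.*

*Proof.* **1.** We use the classical cross term, as in [5, 9]:

$$\frac{\mathrm d}{\mathrm dt}\int U\cdot V+\kappa\|\nabla V\|_2^2+\int g'|V|^2=\int d\operatorname{div}(\rho U)-\int V\cdot(U\cdot\nabla U)+\int\frac V\rho\cdot\big(\mu\Delta U+(\mu+\lambda)\nabla d\big).$$

Integrate the last term by parts. Since $\|U\|_\infty\le C\|\nabla U\|_2$, $\|V\|_\infty\le C\|\nabla V\|_2$ and $\|V\|_2\le C$, the right side is at most

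$$C\|\nabla U\|_2^2+C\|\nabla U\|_2\|\nabla V\|_2 .$$

With (1.5), this proves the first bound.

**2.** Let $Z$ range over the derivatives of $W$ of order $k$. The corresponding $f$ consists of a derivative of $g(\rho)$ of order $k+1$, and of products $\nabla^iW\,\nabla^jW$ and $\nabla^i(\nabla\mathbb A)\,\nabla^jW$ with $i+j=k+1$. Lemma A.2 gives

$$\|f\|_2\le C\|W\|_\infty\|\nabla^{k+1}W\|_2+C\|\nabla^kW\|_2 .$$

Thus $X_k=\sum_Z\int Z\cdot\mathbb BZ$, which is comparable to $\|\nabla^kW\|_2^2$, satisfies

$$X_k'+\tfrac12\|\nabla^{k+1}W\|_2^2\le C\|\nabla W\|_2^2\,X_k+C\|\nabla^kW\|_2^2 .\tag{5.3}$$

Multiply by $\hat t^{\,k}$, or by $1$ for the unweighted statement. Gronwall's inequality and induction on $k$ give the remaining bounds. ∎

### 5.2. The initial layer

Proposition 4.1 requires slightly more than finite energy. The next lemma covers a short initial interval.

**Lemma 5.2.** *Suppose a smooth solution on $[0,1]$ satisfies $\widetilde C^{-1}\le\rho(0)\le\widetilde C$, $E(0)\le E_0$, and*

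$$\sup_x\int_{B(x,2R)}|W(0)|^2\le\omega(R),\qquad\text{where }\omega(R)\to0\text{ as }R\to0 .$$

*Then $(2\widetilde C)^{-1}\le\rho\le2\widetilde C$ on $[0,T_0]$, where $T_0>0$ depends only on $\widetilde C$, $E_0$, $\omega$ and (1.2).*

*Proof.* Work on an interval where the asserted bounds hold. Lemma 5.1 gives $\|W\|_\infty\le Ct^{-1/2}$. In (3.3) we have $\|\mathcal F\|_1+\|\Pi d\|_1\le C(1+\|\nabla W\|_2)$. Testing (3.3) with a cutoff at scale $R\le1$ yields

$$\sup_x\int_{B(x,R)}|\nabla\rho(t)|^2\le C\omega(R)+C\sqrt t/R .\tag{5.4}$$

Let $j_\ell$ be a standard radial mollifier supported in $B(0,\ell)$. For $\delta\in(0,1)$ put $\ell=\sqrt t/\delta$ and $\ell'=\delta\sqrt t$. The mass equation and the bound on $W$ give

$$|j_\ell*(\rho(t)-\rho(0))|\le C\delta,\qquad |\rho(t)-j_{\ell'}*\rho(t)|\le C\delta .$$

Poincaré's inequality gives

$$|(j_\ell-j_{\ell'})*\rho(t)|(x)\le C\delta^{-2}\|\nabla\rho(t)\|_{L^2(B(x,\ell))} .$$

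If $\ell\le R$, these bounds and (5.4) imply

$$|\rho(t)-j_\ell*\rho(0)|\le C\delta+C\delta^{-2}\big(\omega(R)+\sqrt t/R\big)^{1/2}.$$

Choose $\delta$, then $R$, then $T_0\le(\delta R)^2$, so that the right side is at most $(4\widetilde C)^{-1}$ for $t\le T_0$. Since $\widetilde C^{-1}\le j_\ell*\rho(0)\le\widetilde C$, the assumed bounds improve strictly. The lemma follows by continuity. ∎

### 5.3. Uniqueness

**Lemma 5.3.** *Two regular solutions with the same data coincide.*

*Proof.* Put $Z=W_1-W_2$, $\varrho=\rho_1-\rho_2$ and $n=1+\|\nabla W_1\|_2+\|\nabla W_2\|_2$. Apply Lemma 5.1 from time $\tau>0$ and let $\tau\to0$. This gives $n\in L^2(0,1)$ and $\sqrt t\,n\le C$ on $(0,1)$.

Use (5.2) with $\mathbb A(\rho_1)$ and $\mathbb B(\rho_1)$, and with

$$f=\big(\mathbb A(\rho_1)-\mathbb A(\rho_2)\big)\Delta W_2+\mathcal Q(W_1,\nabla W_1)-\mathcal Q(W_2,\nabla W_2)-\big(\nabla(g(\rho_1)-g(\rho_2)),0,0\big).$$

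Integrate the first term of $\int Z\cdot\mathbb Bf$ by parts. For smooth $\Phi$ we have $|\nabla(\Phi(\rho_1)-\Phi(\rho_2))|\le C(|Z|+|\varrho||V_2|)$. Together with $\|Z\|_\infty\le C\|\nabla Z\|_2$, this gives

$$\int Z\cdot\mathbb Bf\le C\big(n\|\nabla Z\|_2+\|Z\|_2\big)\big(\|Z\|_2+\|\varrho\|_\infty\big).$$

Hence

$$\frac{\mathrm d}{\mathrm dt}\int Z\cdot\mathbb BZ+\frac12\|\nabla Z\|_2^2\le Cn^2\big(\|Z\|_2^2+\|\varrho\|_\infty^2\big).\tag{5.5}$$

The mass equations give

$$\|\varrho_t\|_2\le C\|\nabla Z\|_2+Cn\big(\|Z\|_2+\|\varrho\|_\infty\big).\tag{5.6}$$

For small $t$ define the finite quantities

$$\eta^2=\int_0^tn^2\le1,\qquad \mathcal X^2=\int_0^tn^2\|\varrho\|_\infty^2,\qquad \mathcal Y^2=\sup_{[0,t]}\|Z\|_2^2+\int_0^t\|\nabla Z\|_2^2 .$$

By (5.5), $\mathcal Y^2\le C\eta^2\mathcal Y^2+C\mathcal X^2$. By (5.6), $\|\varrho(s)\|_2\le C\sqrt s\,(\mathcal X+\mathcal Y)$ for $s\le t$. Agmon's inequality gives $\|\varrho\|_\infty^2\le C\|\varrho\|_2\|\nabla Z\|_2$. Using $\sqrt s\,n\le C$, we obtain

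$$\mathcal X^2\le C(\mathcal X+\mathcal Y)\int_0^tn\|\nabla Z\|_2\le C\eta(\mathcal X+\mathcal Y)\mathcal Y .$$

Thus $\mathcal X^2+\mathcal Y^2\le C\eta(\mathcal X^2+\mathcal Y^2)$, so the solutions agree for small $t$. The same argument applies from any time up to which they agree. ∎

### 5.4. Proof of Theorems 1.1 and 1.2

**1. Smooth data.** Since $|W|/r\le C|\nabla W|$,

$$\int|W|^2|x|^{-1}\,\mathrm dx\le C\|W\|_2\|\nabla W\|_2 .\tag{5.7}$$

So Proposition 4.1 applies to the local solution of Lemma A.3. Together with Lemmas 3.1 and 5.1, it bounds $1/\rho$ and every Sobolev norm of $(\rho-1,U)$ on the interval of existence. If that interval were finite, the solution would have an $H^\infty$ limit at its endpoint, and Lemma A.3 would continue it. The solution is therefore global.

**2. Approximation.** For data satisfying (1.3), let $(\rho^i,U^i)$ be the global smooth solutions with data $j_{1/i}*(\rho_0,U_0)$. Their initial energies converge to $E(0)$. By Jensen's inequality, Lemma 5.2 applies to all of them with one function $\omega$.

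Lemma 5.1 then bounds $\|W^i(T_0)\|_{H^1}$ uniformly in $i$. By (5.7) and Proposition 4.1, applied from time $T_0$,

$$K^{-1}\le\rho^i\le K\quad\text{on }[0,\infty)\times\mathbb R^2,$$

with $K$ independent of $i$. If $(\rho_0-1,U_0)\in H^2\times H^1$, we apply Proposition 4.1 from time $0$ instead. This gives the dependence of $K$ stated in Theorem 1.2.

**3. Passage to the limit.** By Lemma 5.1 and the equations, all space and time derivatives of $(\rho^i-1,U^i)$ are bounded in $L^2$, uniformly for $t\ge\tau>0$. A subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\mathbb R^2)$ to a symmetric solution $(\rho,U)$. The limit inherits these bounds, the density bounds, the estimates of Lemma 5.1, and $E(t)\le E(0)$.

The mass flux and the momentum flux of the approximations are controlled by Lemma 5.1: $\rho^i_t$ is bounded in $L^2(0,1;L^2)$, and $(\rho^iU^i)_t$ is bounded in $L^2(0,1;H^{-1})$. Hence

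$$\|\rho(t)-\rho_0\|_2+\|(\rho U)(t)-\rho_0U_0\|_{H^{-1}}\le C\sqrt t\qquad(t\le1).$$

As $t\to0$, it follows that $\int G(\rho)\to\int G(\rho_0)$ and

$$(\sqrt\rho\,U,\nabla\rho)\rightharpoonup(\sqrt{\rho_0}\,U_0,\nabla\rho_0)\quad\text{in }L^2 .$$

The inequality $E(t)\le E(0)$ makes this convergence strong. So $(\rho,U)$ is a regular solution, and (1.5) follows from the energy identity on $[\tau,t]$ as $\tau\to0$. Uniqueness is Lemma 5.3.

**4. Large time.** For $k\ge1$, Lemma 5.1 and (5.3) show that $X_k$ and $(X_k')_+$ are integrable on $[1,\infty)$. Hence $X_k\to0$. Finally,

$$\|U\|_\infty\le C\|\nabla U\|_2\to0,\qquad \|\rho-1\|_\infty^2\le C\|\rho-1\|_2\|\nabla^2\rho\|_2\to0 .$$

Both theorems are proved. ∎

## Appendix A. Some Basic Lemmas

**Lemma A.1.** *Let $0\le\alpha\le1$ and let $U\in H^\infty$ be symmetric. Then*

$$\|\nabla U\|^2\le\|d\|^2+\|\zeta\|^2,\qquad \sup_{r>0}r^{-\alpha}|U|^2\le\|\nabla U\|^2 .\tag{A.1}$$

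*For any $g\ge0$,*

$$\Big\|r^{-2}\int_0^rg\,s\,\mathrm ds\Big\|\le\|g\|,\qquad \|\mathcal Hg\|\le2\|g\|,\tag{A.2}$$

$$\langle1,\mathcal Hg\rangle=\frac{\langle1,g\rangle}{2-\alpha},\qquad \langle g,\mathcal Hg\rangle=\Big(1-\frac\alpha2\Big)\|\mathcal Hg\|^2,\tag{A.3}$$

$$\Big\|\sup_{r<r'\le r/\theta}\frac1{r'-r}\int_r^{r'}g\,\mathrm ds\Big\|\le C(\theta)\|g\| .\tag{A.4}$$

*Proof.* We have

$$|\nabla U|^2=u_r^2+\frac{u^2}{r^2}+w_r^2+\frac{w^2}{r^2},\qquad \|d\|^2=\|u_r\|^2+(1+\alpha)\Big\|\frac ur\Big\|^2,$$

and likewise for $\zeta$. Also $r^{-\alpha}u^2\le2\int_0^r|uu_s|s^{-\alpha}\,\mathrm ds\le\|u_r\|^2+\|u/r\|^2$, and likewise for $w$. This gives (A.1).

The two operators in (A.2) equal $\int_0^1g(\tau r)\tau\,\mathrm d\tau$ and $\int_1^\infty g(\tau r)\tau^{-1}\,\mathrm d\tau$. Apply Minkowski's inequality with $\|g(\tau\cdot)\|=\tau^{\alpha/2-1}\|g\|$. Fubini's theorem gives (A.3).

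For (A.4), apply the $L^2$ Hardy–Littlewood maximal theorem to $g\mathbf 1_{[\theta^{i+1},\theta^{i-1}]}$ and sum over $i\in\mathbb Z$. The weight is comparable to a constant on each of these intervals. ∎

**Lemma A.2** (Gagliardo–Nirenberg–Moser; see [18, Ch. 13, §3]). *For $i+j=m\ge1$,*

$$\|\nabla^if\,\nabla^jg\|_2\le C\big(\|f\|_\infty\|\nabla^mg\|_2+\|g\|_\infty\|\nabla^mf\|_2\big).$$

*If $\Phi$ is smooth on $(0,\infty)$, $\rho-1\in H^m$ and $K^{-1}\le\rho\le K$, then $\|\nabla^m\Phi(\rho)\|_2\le C(K,\Phi,m)\|\nabla^m\rho\|_2$.*

**Lemma A.3** (local existence; cf. Hattori–Li [8]). *For symmetric data with $(\rho_0-1,U_0)\in H^\infty$ and $\inf\rho_0>0$, there is a smooth solution on some interval $[0,T]$.*

*Proof.* We recall the standard argument. Add $-\varepsilon\Delta^2\rho$ and $-\varepsilon\Delta^2U$ to the equations for $\rho_t$ and $U_t$. The other terms have order at most three. Duhamel's formula thus gives a symmetric $H^\infty$ solution, which continues while $1/\rho$ and $\|(\rho-1,W)\|_{H^5}$ remain bounded.

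Under such bounds, $\rho_t$ is bounded in $L^2\cap L^\infty$, and the first two derivatives of $\mathbb B(\rho)$ are bounded. The new term $-\varepsilon\Delta^2W$ in (5.1) adds at most $C\varepsilon\|Z\|_{H^1}^2$ to the right side of (5.2), and this is absorbed for small $\varepsilon$. Step 2 of the proof of Lemma 5.1 then gives

$$\Big(\sum_{i\le k}X_i\Big)'\le C_k\sum_{i\le k}X_i\qquad\text{for every }k,$$

uniformly in $\varepsilon$. Hence the lifespan and all Sobolev bounds are uniform in $\varepsilon$, and a subsequence converges to a smooth solution. ∎
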